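\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lm}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{df}[subsubsection]{Definition}
\newtheorem{rem}[subsubsection]{Remark}
\makeatletter
\let\c@equation\c@subsubsection
\makeatother
\renewcommand{\theequation}{\thesubsubsection}

\newcommand{\sssec}{\subsubsection}
\newcommand{\Aa}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Oo}{\mathcal O}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\ZF}{\mathbb Z\mathrm F}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\msl}{\mathrm{MSL}}
\newcommand{\GR}{\widetilde{\mathrm{Gr}}}
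\newcommand{\TAU}{\widetilde{\mathcal T}}
\newcommand{\spk}{\operatorname{Spec}k}
\newcommand{\del}{\Delta^{\bullet}_k}
\newcommand{\unit}{\mathbf 1}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\colim}{colim}

\title[Oriented bundles on curves and the unit map of MSL]
{Oriented bundles on curves\\ and the unit map of MSL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Yakerson proved that, over a field of characteristic $0$, the complexes of linear
framed correspondences and of their $\SL$-oriented analogues have the same zeroth
homology. We give an elementary proof, by writing down the inverse of the comparison
map. The inverse is well defined because the support of an $\Aa^1$-homotopy is an
affine curve, on which every oriented vector bundle is trivial. The proof works over
any field, for any target scheme, and at each level before stabilization.
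\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In topology, framed and oriented bordism agree in degree zero, and one can see this
without computing either group. An orientation of a point determines a framing up to
homotopy, because $\mathrm{SO}(n)$ is connected. An oriented bordism between points
can be framed, because oriented vector bundles on a $1$-manifold are trivial. In this
paper we carry out the same argument in algebraic geometry.

The algebraic counterparts of framed points are Voevodsky's framed
correspondences~\cite{Voe}: finite subschemes of $\Aa^n$, cut out in an \'etale
neighborhood by $n$ functions. Yakerson~\cite{Yak} introduced $\SL$-oriented framed
correspondences, in which the functions are replaced by a section of a rank $n$
bundle with trivialized determinant. The two notions give complexes $\ZF(\del,Y)$ and
$\ZF^{\SL}(\del,Y)$, related by a natural map $\varepsilon$. Over a perfect field,
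the effect of $\varepsilon$ on $H_0$ for $Y=\Gm^{\wedge l}$ is the effect on
$\Gm$-homotopy groups of the unit map $\unit\to\msl$ of the special linear cobordism
spectrum of Panin and Walter~\cite{PW}; see~\cite[Proposition~1]{Yak}. In
characteristic $0$, the following statement is the main theorem of~\cite{Yak}, where
it is credited to a suggestion of Panin.

\begin{theor}[see Theorem~\ref{thm:main}]\label{intro:main}
For every field $k$, the map
\[
\varepsilon_*\colon H_0(\ZF(\del,\Gm^{\wedge *}))\longrightarrow
H_0(\ZF^{\SL}(\del,\Gm^{\wedge *}))
\]
is an isomorphism of non-negatively graded rings.
\end{theor}

We know of two earlier routes to this result. Yakerson proves surjectivity by
homotopies in the oriented Grassmannian. For injectivity she maps both sides to
Milnor--Witt motivic cohomology, using Thom classes in Chow--Witt groups, and then
applies the computations of Neshitov~\cite{Nes} and Calm\`es--Fasel~\cite{CF}. The
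second route starts from the observation of Bachmann and
Hoyois~\cite[Example~16.35]{BH} that $\unit\to\msl$ is an isomorphism on zeroth
homotopy sheaves (see also~\cite{Nan}). That is a statement about spectra. To turn it
into Theorem~\ref{intro:main} for perfect $k$, one needs the theory of framed
motives~\cite{GP} and its extension to Thom spectra~\cite{EHKSY}.

Our proof uses none of these results. Its only inputs are the Chinese remainder
theorem and Gaussian elimination over a local ring, and it gives a finer statement.

\begin{theor}[see Theorem~\ref{thm:main}]\label{intro:level}
For every field $k$, every smooth $k$-scheme $Y$ and every level $n\geqslant1$, the
map $H_0(\ZF_n(\del,Y))\to H_0(\ZF_n^{\SL}(\del,Y))$ is an isomorphism.
\end{theor}

The inverse is easy to describe: trivialize the bundle near the support, compatibly
with its orientation, and read the section as $n$ functions. Two such trivializations
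differ by elementary matrices, so they give homotopic results. The same recipe applies
to an $\Aa^1$-homotopy, since its support is affine of dimension at most $1$. Hence
the recipe respects homotopies, and this proves injectivity. Surjectivity follows from
a straight-line homotopy. The whole argument is in Section~\ref{sec:proof}.

The individual ingredients are known. The triviality of oriented bundles on affine
curves is a case of Serre's splitting theorem~\cite{Ser}; we include the short proof.
Deforming a framing by elementary matrices is a standard device, see for
example~\cite[Section~2]{Nes}, \cite[Section~4.1]{Yak} and \cite[Section~2.2]{Orm}.
Our surjectivity argument is an oriented version of
Tsybyshev's~\cite[Section~3]{Tsy}, who encodes a framing with values in the
tautological bundle by a matrix and a vector. We move the matrix by the classical
contraction of the infinite Stiefel manifold. The step that is new, to our knowledge,
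is to apply Serre's theorem to the support of a homotopy, so that injectivity requires
no computation of either side.

\subsection*{Notation}
We fix an arbitrary field $k$; the schemes $X$ and $Y$ are smooth over $k$. We write
$\del$ for the cosimplicial scheme of algebraic simplices, $t$ for the homotopy
coordinate on $\Aa^1=\Aa^1_k$, and $i_0,i_1\colon\spk\to\Aa^1$ for the points $0$ and
$1$. A subbundle is a subsheaf that is locally a direct summand. The standard basis of
$\Oo^n$ is $e_1,\dots,e_n$, and $e_1\wedge\dots\wedge e_n$ identifies $\det\Oo^n$ with
$\Oo$. Functions and morphisms keep their names after pullback.

\section{Framed correspondences and the unit map}

In this section we recall the objects being compared,
following~\cite[Section~3]{Yak}, and state the theorem together with its consequence
for $\msl$.

\subsection{Definitions}

\sssec{}
Let $n\geqslant1$ and let $N$ be a positive multiple of $n$. The oriented Grassmannian
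$\GR(n,N)$ is the complement of the zero section in the determinant of the tautological
bundle on $\mathrm{Gr}(n,N)$, and $\TAU(n,N)$ is the pullback of the tautological bundle
to $\GR(n,N)$. Thus a morphism $\phi\colon U\to\TAU(n,N)$ is a triple $(E,\omega,s)$,
where
\begin{itemize}
\item $E\subset\Oo_U^N$ is a subbundle of rank $n$;
\item $\omega$ is a nowhere vanishing section of $\det E$;
\item $s$ is a section of $E$.
\end{itemize}
The preimage of the zero section under $\phi$ is the zero scheme of $s$. We let $\TAU_n$
be the colimit over $N$ along the inclusions $\Oo^N=\Oo^N\oplus0\subset\Oo^{N+n}$.
Enlarging $N$ does not change $E$, $\omega$ or $s$.

Given $f\in\Oo(U)^n$ and a map $\iota\colon\Oo_U^n\to\Oo_U^N$ that is injective on
every fiber, put
\[
\langle\iota,f\rangle=
\big(\operatorname{im}\iota,\ \iota(e_1)\wedge\dots\wedge\iota(e_n),\ \iota(f)\big)
\colon U\to\TAU_n .
\]
The section $\iota(f)$ has the same zero scheme as $f$. Let $\iota_0$ be the inclusion
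of the first $n$ coordinates. Then $f\mapsto\langle\iota_0,f\rangle$ is the embedding of
$\Aa^n$ as the fiber of $\TAU_n$ over the base point.

\begin{df}
An \emph{$\SL$-oriented framed correspondence} $(U,\phi,g)$ of level $n$ from $X$ to
$Y$ is given by a closed subscheme $Z\subset\Aa^n_X$ finite over $X$ (the
\emph{support}), an \'etale neighborhood $U\to\Aa^n_X$ of $Z$, a morphism
$g\colon U\to Y$, and a morphism $\phi=(E,\omega,s)\colon U\to\TAU_n$ such that $Z$ is
the zero scheme of $s$. A \emph{framed correspondence} $(U,f,g)$ is defined in the same
way, with $\phi$ replaced by $f\in\Oo(U)^n$ with zero scheme $Z$. In both cases, data
with the same support are identified if they agree on a common refinement of the
neighborhoods. The resulting sets are $\Fr_n^{\SL}(X,Y)$ and $\Fr_n(X,Y)$. The
comparison map is
\[
\varepsilon\colon\Fr_n(X,Y)\to\Fr_n^{\SL}(X,Y),\qquad
(U,f,g)\mapsto(U,\langle\iota_0,f\rangle,g).
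\]
It is natural in $X$ and $Y$.
\end{df}

\sssec{}
The abelian group $\ZF_n(X,Y)$ is generated by $\Fr_n(X,Y)$, with relations
$c\sqcup d=c+d$ for correspondences with disjoint supports. We abbreviate
$h_n(Y)=H_0(\ZF_n(\del,Y))$. This group has a generator $[c]$ for each
$c\in\Fr_n(\spk,Y)$, and its defining relations are
\begin{equation}\label{eq:relations}
[c\sqcup d]=[c]+[d],\qquad\quad [i_0^*H]=[i_1^*H]\quad\text{for }H\in\Fr_n(\Aa^1,Y).
\end{equation}
We call $H$ a \emph{homotopy} from $i_0^*H$ to $i_1^*H$. Replacing $\Fr_n$ by
$\Fr_n^{\SL}$ defines $\ZF_n^{\SL}(X,Y)$ and $h_n^{\SL}(Y)$. The map $\varepsilon$
induces $\varepsilon_n\colon h_n(Y)\to h_n^{\SL}(Y)$.

\subsection{Products and stabilization}

\sssec{}\label{sssec:product}
The external product of framed correspondences is
\[
(U,f,g)\boxtimes(U',f',g')=(U\times U',(f,f'),g\times g').
\]
In the $\SL$-oriented case, the framing of the product is
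$(E\oplus E',\omega\wedge\omega',(s,s'))$, where $E\oplus E'$ lies in
$(\Oo^n)^p\oplus(\Oo^m)^p=(\Oo^{n+m})^p$. This operation sends $\langle\iota_0,f\rangle$
and $\langle\iota_0,f'\rangle$ to $\langle\iota_0,(f,f')\rangle$. Therefore
\begin{equation}\label{eq:mult}
\varepsilon(c\boxtimes d)=\varepsilon(c)\boxtimes\varepsilon(d).
\end{equation}

Let $\sigma\in\Fr_1(\spk,\spk)$ be given by the coordinate function on $\Aa^1$.
\emph{Suspension} is the operation $-\boxtimes\sigma$ on framed correspondences and
$-\boxtimes\varepsilon(\sigma)$ on $\SL$-oriented ones. By~\eqref{eq:mult}, it commutes
with $\varepsilon$. The groups $\ZF(X,Y)$ and $\ZF^{\SL}(X,Y)$ are the colimits over $n$
along suspension. For $l\geqslant0$ one sets
\[
\ZF(\del,\Gm^{\wedge l})=
\Coker\Big(\bigoplus_{i=1}^l\ZF(\del,\Gm^{l-1})\to\ZF(\del,\Gm^l)\Big),
\]
where the $i$-th map inserts $1$ as the $i$-th coordinate, and likewise for $\ZF^{\SL}$.
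The ring structures on $H_0(\ZF(\del,\Gm^{\wedge*}))$ and
$H_0(\ZF^{\SL}(\del,\Gm^{\wedge*}))$ are induced by $\boxtimes$, with units $[\sigma]$
and $[\varepsilon(\sigma)]$. They are introduced in~\cite[Section~3]{Nes}
and~\cite[Section~3.5]{Yak}; Remark~\ref{rem:ring} checks that they make sense over
every field.

\subsection{The theorem and an application}

\begin{theorem}\label{thm:main}
Let $k$ be a field.
\begin{enumerate}
\item For all $n\geqslant1$ and all smooth $Y$, the map
$\varepsilon_n\colon h_n(Y)\to h_n^{\SL}(Y)$ is an isomorphism.
\item The map $\varepsilon_*\colon H_0(\ZF(\del,\Gm^{\wedge*}))\to
H_0(\ZF^{\SL}(\del,\Gm^{\wedge*}))$ is an isomorphism of graded rings.
\end{enumerate}
\end{theorem}

The proof occupies Section~\ref{sec:proof}. First we recall how the statement about
spectra is deduced from it in~\cite[Section~3.6]{Yak}. This deduction, which we do not
simplify, is the only place where motivic homotopy theory appears, and nothing below
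depends on it.

\begin{cor}
If $k$ has characteristic $0$, then $\unit\to\msl$ induces an isomorphism of homotopy
modules $\underline\pi_0(\unit)_*\to\underline\pi_0(\msl)_*$.
\end{cor}

\begin{proof}
Let $L/k$ be a finitely generated field extension and let $l\geqslant0$. By essentially
smooth base change~\cite[Lemma~A.7]{Hoy}, the map
$\underline\pi_0(\unit)_l(L)\to\underline\pi_0(\msl)_l(L)$ can be computed over the base
field $L$. Since $L$ is perfect, \cite[Proposition~1]{Yak} identifies it with the degree
$l$ part of $\varepsilon_*$ over $L$, which is bijective. A morphism of strictly
$\Aa^1$-invariant sheaves that is bijective on all such $L$ is an
isomorphism~\cite[Chapter~2]{Mor}. The sheaves in negative degrees are contractions of
those in degree $0$.
\end{proof}

\section{Inverting the unit map}\label{sec:proof}

In this section we prove Theorem~\ref{thm:main}. We first attach a framed
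correspondence to each $\SL$-oriented one over a point or a line, and then show that
this construction inverts $\varepsilon_n$. We fix $n\geqslant1$ and $Y$.

\subsection{Oriented trivializations}

\begin{df}
Let $c=(U,(E,\omega,s),g)\in\Fr_n^{\SL}(X,Y)$. An \emph{oriented trivialization} of $c$
is an isomorphism $\tau\colon E\to\Oo_U^n$ with $(\det\tau)(\omega)=1$, defined possibly
after refining $U$. It determines a framed correspondence with the same support as $c$:
\[
c_\tau=(U,\tau(s),g)\in\Fr_n(X,Y).
\]
\end{df}

\begin{lm}[Serre]\label{lm:serre}
Let $R$ be a noetherian ring of dimension at most $1$, and let $P$ be a finitely
generated projective $R$-module of constant rank $n\geqslant1$ with $\det P\simeq R$.
Then $P$ is free.
\end{lm}

\begin{proof}
The case $n=1$ is the hypothesis, so let $n\geqslant2$. Choose a finite set $S$ of
closed points meeting every irreducible component of $\operatorname{Spec}R$. A closed
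subset disjoint from $S$ contains no generic point, so it is a finite set of closed
points. By the Chinese remainder theorem, we can prescribe the values of an element of
$P$ or of $R$ at finitely many closed points.

Choose $a\in P$ that is nonzero at each point of $S$. Its zero set $T$ is finite. Choose
$b\in P$ that is nonzero at each point of $T$ and linearly independent of $a$ at each
point of $S$. The zero set $T'\supset T$ of $a\wedge b$ is finite. Choose $\lambda\in R$
with value $1$ on $T$ and $0$ on $T'\setminus T$. Then $a+\lambda b$ vanishes nowhere: it
equals $b$ on $T$, it equals $a$ on $T'\setminus T$, and elsewhere $a$ and $b$ are
independent. Hence $P\simeq R\oplus P'$ with $\det P'\simeq\det P$, and we conclude by
induction.
\end{proof}

\begin{lm}\label{lm:exist}
If $X=\spk$ or $X=\Aa^1$, then every $c\in\Fr_n^{\SL}(X,Y)$ has an oriented
trivialization.
\end{lm}

\begin{proof}
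Write $c=(U,(E,\omega,s),g)$ with $E\subset\Oo_U^N$. The support $Z$ is finite over $X$,
so it is affine and noetherian of dimension at most $1$. By Lemma~\ref{lm:serre} there
is an isomorphism $E|_Z\to\Oo_Z^n$. As $Z$ is affine, $E|_Z$ is a direct summand of
$\Oo_Z^N$, so this isomorphism is the restriction of an $n\times N$ matrix over
$\Oo(Z)$. Lift its entries to the affine scheme $\Aa^n_X$ and pull them back to $U$. We
get a map $\tau\colon E\to\Oo_U^n$ for which the function $u=(\det\tau)(\omega)$ is
invertible along $Z$. Shrink $U$ so that $u$ is invertible, and divide the first
component of $\tau$ by $u$. Now $(\det\tau)(\omega)=1$; in particular, $\tau$ is an
isomorphism.
\end{proof}

\subsection{Surjectivity}

\begin{prop}\label{prop:surj}
Let $c\in\Fr_n^{\SL}(\spk,Y)$ and let $\tau$ be an oriented trivialization of $c$. Then
$[c]=[\varepsilon(c_\tau)]$ in $h_n^{\SL}(Y)$. In particular, $\varepsilon_n$ is
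surjective.
\end{prop}

\begin{proof}
Write $c=(U,(E,\omega,s),g)$ with $E\subset\Oo_U^N$ and support $Z$, and put
$f=\tau(s)$. Since $(\det\tau)(\omega)=1$, we have
\[
c=(U,\langle\tau^{-1},f\rangle,g),\qquad
\varepsilon(c_\tau)=(U,\langle\iota_0,f\rangle,g).
\]
So it is enough to see that the class of $(U,\langle\iota,f\rangle,g)$ is the same for
all fiberwise injective $\iota\colon\Oo_U^n\to\Oo_U^N$. On $U\times\Aa^1$ consider
\[
J=\big((1-t)\,\iota,\ t\cdot\mathrm{id}\big)\colon\Oo^n\longrightarrow\Oo^N\oplus\Oo^n .
\]
At every point one of $t$ and $1-t$ is nonzero, so $J$ is injective on every fiber.
Thus $(U\times\Aa^1,\langle J,f\rangle,g)$ is a homotopy with support $Z\times\Aa^1$. At
$t=0$ it is $(U,\langle\iota,f\rangle,g)$, and at $t=1$ it does not involve $\iota$.
Surjectivity now follows from Lemma~\ref{lm:exist}.
\end{proof}

\subsection{Injectivity}

\begin{lm}\label{lm:indep}
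For $c\in\Fr_n^{\SL}(\spk,Y)$, the class $[c_\tau]\in h_n(Y)$ does not depend on the
oriented trivialization $\tau$, nor on the representative of $c$ on which $\tau$ is
defined.
\end{lm}

\begin{proof}
Given two choices $\tau$ and $\tau'$, pass to a common refinement, so that both are
defined on one representative $(U,(E,\omega,s),g)$. Then $\tau'=A\tau$ with
$A\in\SL_n(\Oo(U))$. The support $Z$ consists of finitely many closed points $z$. By
Gaussian elimination, $\SL_n$ of the local ring $\Oo_{U,z}$ is generated by elementary
matrices. So $z$ has an open neighborhood $U_z$, containing no other point of $Z$, on
which
\[
A=\prod_r e_{i_rj_r}(a_r),\qquad a_r\in\Oo(U_z).
\]
Refine $U$ to $\bigsqcup_zU_z$, and define $A(t)\in\SL_n(\Oo(U)[t])$ on each piece by
$A(t)=\prod_re_{i_rj_r}(ta_r)$. As $A(t)$ is invertible, the zero scheme of
$A(t)\tau(s)$ is $Z\times\Aa^1$. Hence $(U\times\Aa^1,A(t)\tau(s),g)$ is a homotopy from
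$c_\tau$ to $c_{\tau'}$.
\end{proof}

\begin{prop}\label{prop:inj}
The rule $[c]\mapsto[c_\tau]$ defines a homomorphism
$\rho\colon h_n^{\SL}(Y)\to h_n(Y)$ with $\rho\circ\varepsilon_n=\mathrm{id}$.
\end{prop}

\begin{proof}
By Lemmas~\ref{lm:exist} and~\ref{lm:indep}, the class $\rho(c)=[c_\tau]$ is well
defined for every $c\in\Fr_n^{\SL}(\spk,Y)$. We check the two
relations~\eqref{eq:relations}. Oriented trivializations $\tau$ of $c$ and $\tau'$ of
$d$ give one of $c\sqcup d$, and
$(c\sqcup d)_{\tau\sqcup\tau'}=c_\tau\sqcup d_{\tau'}$. So
$\rho(c\sqcup d)=\rho(c)+\rho(d)$.

Next let $H\in\Fr_n^{\SL}(\Aa^1,Y)$. By Lemma~\ref{lm:exist}, $H$ has an oriented
trivialization $\tau$. For $a=0,1$, its restriction $\tau_a$ to the fiber over $a$ is an
oriented trivialization of $i_a^*H$, and $(i_a^*H)_{\tau_a}=i_a^*(H_\tau)$. Since
$H_\tau\in\Fr_n(\Aa^1,Y)$, we obtain
\[
\rho(i_0^*H)=[i_0^*(H_\tau)]=[i_1^*(H_\tau)]=\rho(i_1^*H).
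\]

Finally, for $b\in\Fr_n(\spk,Y)$ the map $\tau=\iota_0^{-1}$ is an oriented
trivialization of $\varepsilon(b)$, and $\varepsilon(b)_\tau=b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) follows from Propositions~\ref{prop:surj} and~\ref{prop:inj}. The isomorphisms
$\varepsilon_n$ commute with suspension and are natural in $Y$. Since $H_0$ commutes
with colimits, we may pass to the colimit over $n$, and then to the cokernels that
define $\Gm^{\wedge l}$. This shows that $\varepsilon_*$ is bijective in each degree
$l\geqslant0$. It preserves the unit, and it is multiplicative by~\eqref{eq:mult}. This
proves~(2).
\end{proof}

\begin{rem}\label{rem:ring}
For completeness, we recall why the products in~(2) are defined over every field
(compare~\cite[Section~3]{Nes} and~\cite[Section~2.1]{Orm}). On both sides, $\boxtimes$
respects the relations~\eqref{eq:relations} in each variable and is natural in the
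targets. What remains is compatibility with suspension. By part~(1)
and~\eqref{eq:mult}, it is enough to check this for framed correspondences.

Let $G\in\GL_r(k)$ act on $\Fr_r(\spk,Y)$ by composing both the \'etale map
$U\to\Aa^r$ and the framing $f$ with $G$. An elementary matrix $e_{ij}(a)$ preserves
classes in $h_r(Y)$, by the homotopy $e_{ij}(ta)$. The matrix
$\mathrm{diag}(1,\dots,1,\lambda)$ fixes every suspension, since it only rescales the
last factor of the neighborhood $U\times\Aa^1$. Hence all of $\GL_r(k)$ preserves the
class of a suspension. Now $c\boxtimes(d\boxtimes\sigma)=(c\boxtimes d)\boxtimes\sigma$,
and $(c\boxtimes\sigma)\boxtimes d$ is obtained from this suspension by a permutation
matrix. So all three have the same class.
\end{rem}

\end{document}
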